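# Interatomic Coulombic electron capture in a vibrating and rotating dimer without fitted parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** At the bond lengths of weakly bound dimers, interatomic Coulombic electron capture (ICEC) proceeds mainly by electron transfer. The existing analytical model of this mechanism uses a fitted ansatz for the continuum electron and omits rotation and interference with energy transfer. We remove these three restrictions. In a two-state description of the dimer, the continuum factor is the overlap of two Coulomb waves with different energies and different centers. We reduce this overlap exactly to single integrals of elementary functions and prove an elementary formula for its semiclassical limit. The resulting rovibrational cross section obeys the Wigner threshold law and the Bethe high-energy law, both of which the fitted model violates. We also bound the interference term for every rovibrational line. For capture by He⁺ in (HeNe)⁺ we estimate 250 Mb at 1 eV, with a low-temperature dependence governed by rotation.

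## I. INTRODUCTION

A slow electron can recombine with an ion far more efficiently when a neighbor is present. In ICEC [1], the acceptor A⁺ is neutralized and a donor D is ionized:

$$e^-_{k}+\mathrm A^++\mathrm D\to \mathrm A+\mathrm D^++e^-_{k'} .\tag{1}$$

Two mechanisms contribute. In energy transfer, the captured electron ionizes D through a virtual photon. In electron transfer, a bound electron moves from D to A⁺ while the projectile scatters. R-matrix calculations show that the second mechanism dominates at short distances [2,3].

Šenk *et al.* [4] proposed an analytical model of electron transfer, and Jahr *et al.* [5] extended it to vibration, dissociation and finite temperature. Later work has added intramolecular motion [6] and surveyed many systems [7], in both cases for energy transfer only. The model of Refs. [4,5] represents the orbitals by Gaussians of scaled width and the overlap of the continuum waves by an ansatz with two fitted constants. It neglects rotation and adds the two mechanisms incoherently.

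Related treatments exist outside the ICEC literature. The Seaton–van Regemorter formula [8] describes electron-impact excitation of an ion with a point transition dipole. Kislov, Narits and Lebedev [9] studied electron-impact dissociation of heteronuclear rare-gas ions with thermal rovibrational populations. In ICEC, the center of the Coulomb field moves by a whole bond length during the collision. To our knowledge, this displacement has not been treated exactly in an analytical theory of the process.

In this work we calculate the continuum factor that Refs. [4,5] fit, to all orders in the Coulomb field and in the displacement. We combine it coherently with energy transfer and include rotation and recoil. Besides the potential curves, the electron transfer term then needs only the ion–atom exchange coupling, which is a bound-state property.

Section II sets up the model, and Sec. III evaluates the continuum factor. Section IV introduces (HeNe)⁺, Sec. V discusses the results, and Sec. VI concludes. Atomic units are used unless stated otherwise.

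## II. NUCLEAR DYNAMICS IN THE ENERGY AND ELECTRON TRANSFER MODEL

Let A and D be closed-shell atoms, and consider a transition between two ²Σ states of (AD)⁺. The vector $\mathbf R$ points from A to D, and $r_A,r_D$ are the distances of the continuum electron from the nuclei. Its initial and final energies are $\varepsilon=k^2/2$ and $\varepsilon'=k'^2/2$, and $\Delta=\varepsilon'-\varepsilon$. As in Ref. [5], we use the Born–Oppenheimer approximation and neglect spin–orbit coupling.

We expand the incoming wave about A and the outgoing wave about D, in energy-normalized partial waves quantized along $\mathbf R$. For fixed nuclei, the orientation-averaged cross section is

$$\sigma(R)=\frac{2\pi^3}{\varepsilon}\sum_{S=0,1}g_S\sum_{l'lm}|T^S_{l'lm}(R)|^2,\qquad g_0=\tfrac14,\quad g_1=\tfrac34,\tag{2}$$

where $S$ is the total electron spin.

### A. Energy transfer contribution

We keep the known dipole–dipole amplitude [1],

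$$T^{\rm en}_{l'lm}=(1-3\delta_{m0})\,\frac{\mu^D_{l'm}\,\mu^A_{lm}}{R^3},\qquad |m|\le1 .\tag{3}$$

Here $\mu^A_{lm}$ and $\mu^D_{l'm}$ are the dipole amplitudes for recombination of A⁺ and ionization of D, including their non-Coulomb phases. Since A is a singlet and the dipole operator conserves spin, Eq. (3) contributes only to $S=0$. For isotropic dipole strengths, Eq. (2) returns the virtual photon formula

$$\sigma_{\rm en}=\frac{3c^4}{4\pi}\,\frac{\sigma_A^{\rm PR}\sigma_D^{\rm PI}}{\omega^4R^6},\tag{4}$$

where $\omega$ is the transferred energy, and PR and PI denote photorecombination and photoionization.

### B. Electron transfer contribution

We describe the dimer by the Mulliken–Hush two-state model [10]. The orthonormal states $|1\rangle=|\mathrm A^+\mathrm D\rangle$ and $|2\rangle=|\mathrm{AD}^+\rangle$ have energies $E_{1,2}(R)$ and exchange coupling $t(R)$. The continuum electron sees a point charge on whichever atom carries the hole:

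$$H=\begin{pmatrix}E_1+h_1&t\\ t&E_2+h_2\end{pmatrix},\qquad h_1=\frac{p^2}2-\frac1{r_A},\quad h_2=\frac{p^2}2-\frac1{r_D}.\tag{5}$$

The adiabatic states of the dimer are $|i\rangle=\cos\vartheta|1\rangle+\sin\vartheta|2\rangle$ and $|f\rangle=-\sin\vartheta|1\rangle+\cos\vartheta|2\rangle$, with $\tan2\vartheta=2t/(E_1-E_2)$. Their potential curves are $V_i$ and $V_f$. In this basis,

$$H=\begin{pmatrix}V_i+h_1&0\\0&V_f+h_2\end{pmatrix}+U\begin{pmatrix}\sin^2\vartheta&\lambda\\ \lambda&-\sin^2\vartheta\end{pmatrix},\tag{6}$$

where

$$U=\frac1{r_A}-\frac1{r_D},\qquad \lambda=\sin\vartheta\cos\vartheta=\frac{t}{V_i-V_f}.\tag{7}$$

The transition dipole of the dimer is $d=|\lambda|R$, so either $t$ or $d$ can serve as input.

We treat the second term of Eq. (6) to first order. The omitted terms are of relative order $\vartheta^2$. With $\psi^A$ and $\psi^D$ the Coulomb eigenfunctions of $h_1$ and $h_2$, the amplitude for either spin is

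$$T^{\rm el}_{l'lm}=\lambda M_{l'lm},\qquad M_{l'lm}(R)=\langle\psi^D_{\varepsilon'l'm}|U|\psi^A_{\varepsilon lm}\rangle .\tag{8}$$

Thus

$$\sigma_{\rm el}(R)=\frac{2\pi^3}{\varepsilon}\lambda^2Q,\qquad Q(\varepsilon,\varepsilon';R)=\sum_{l'lm}|M_{l'lm}|^2 .\tag{9}$$

The continuum factor $Q$ is the same function for every pair of atoms.

### C. Rotation, interference and temperature

The total amplitude is $T^S=T^{\rm el}+\delta_{S0}T^{\rm en}$. Once the nuclei move, both continuum waves must be referred to the center of mass. This introduces a recoil factor $e^{-i\mathbf K\cdot\mathbf R}$, as in photoionization [11], with $\mathbf K=(m_D\mathbf k+m_A\mathbf k')/(m_A+m_D)$:

$$\mathcal T^S=e^{-i\mathbf K\cdot\mathbf R}\sum_{l'lm}i^{\,l-l'}e^{i(\delta_l+\delta'_{l'})}\,Y_{l'm}(\hat{\mathbf k}')Y^*_{lm}(\hat{\mathbf k})\,T^S_{l'lm}(R).\tag{10}$$

Here $\delta_l=\arg\Gamma(l+1-i/k)$, and $\delta'_{l'}$ is the corresponding phase at $k'$.

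The nuclear states are $R^{-1}\chi_{vN}(R)Y_{NM_N}(\hat{\mathbf R})$. We expand $\mathcal T^S=\sum_{\Lambda\mu}\mathcal T^S_{\Lambda\mu}(R)Y_{\Lambda\mu}(\hat{\mathbf R})$ at fixed laboratory directions $\hat{\mathbf k},\hat{\mathbf k}'$. We then insert the nuclear matrix element into $d\sigma/d\Omega'=(16\pi^4/k^2)|\langle\mathcal T\rangle|^2$, average over $\hat{\mathbf k}$ and $M_N$, and sum over $\hat{\mathbf k}'$ and $M_N'$. Orthogonality of the $3j$ symbols gives

$$\boxed{\sigma_{vN\to v'N'}=\frac{\pi^2}{k^2}(2N'+1)\sum_{S\Lambda\mu}g_S\begin{pmatrix}N&\Lambda&N'\\0&0&0\end{pmatrix}^{2}\int d\Omega\,d\Omega'\,\big|\langle\chi_{v'N'}|\mathcal T^S_{\Lambda\mu}|\chi_{vN}\rangle\big|^2}\tag{11}$$

The amplitude is taken at the physical energy $\varepsilon'=\varepsilon+E^{\,i}_{vN}-E^{\,f}_{v'N'}$. For an energy-normalized dissociative state, Eq. (11) gives $d\sigma/d\varepsilon'$. Because Eq. (8) is defined for any pair $\varepsilon,\varepsilon'$, neither energy has to be shifted, as one of them is in the adiabatic-nuclei schemes of Ref. [5].

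Equation (11) has the form $\sigma=\frac14\|a+b\|^2+\frac34\|a\|^2$, where $\sigma_{\rm el}=\|a\|^2$ and $\sigma_{\rm en}=\frac14\|b\|^2$. The cross term is $\frac12{\rm Re}\langle a,b\rangle$. By the Cauchy–Schwarz inequality and positivity of the singlet term,

$$|\sigma-\sigma_{\rm el}-\sigma_{\rm en}|\le\sqrt{\sigma_{\rm el}\,\sigma_{\rm en}},\qquad \sigma\ge\tfrac34\sigma_{\rm el}.\tag{12}$$

These bounds hold for any atomic phases, for each line, and for any sum or thermal average over lines.

Two further approximations give simpler forms. First, suppose that the populated final states are open and that $M$ varies little over their range of $\varepsilon'$. Closure then removes the recoil factor:

$$\sigma^{\rm el}_{vN}\simeq\frac{2\pi^3}{\varepsilon}\langle\chi_{vN}|\lambda^2Q|\chi_{vN}\rangle .\tag{13}$$

Second, for a spectrum with unresolved rotation, one may use $N'=N$ in the final radial function and energy. One may also freeze the recoil factor and the unit vector $M/\sqrt Q$ across the width of $\chi_{vN}$. Summing Eq. (11) over $N'$ then gives the direct replacement for the electron transfer formula of Ref. [5]:

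$$\sigma^{\rm el}_{vN\to v'}\simeq\frac{2\pi^3}{\varepsilon}\big|\langle\chi_{v'N}|\lambda\sqrt Q|\chi_{vN}\rangle\big|^2 .\tag{14}$$

Thermal cross sections follow by averaging over bound initial levels with weights $(2N+1)e^{-E^{\,i}_{vN}/k_BT}$. It remains to calculate $M$ and $Q$.

## III. THE CONTINUUM FACTOR

### A. Exact evaluation

We work in momentum space, where a displacement is a phase. The Coulomb waves there are the continuum analogs of Fock's harmonics [12]. We derive them here to fix their signs, normalization and singularities.

Write $\psi_{\varepsilon lm}=f_l(r)Y_{lm}$. Its Fourier transform is $(-i)^l\varphi_l(p)Y_{lm}$, where

$$\varphi_l=\mathcal H_l[f_l]=\sqrt{2/\pi}\int_0^\infty r^2j_l(pr)f_l(r)\,dr .$$

Set $\eta=1/k$ and $C^2=2\pi\eta/(1-e^{-2\pi\eta})$. The $s$ wave $u=rf_0$ and its Laplace transform are [13]

$$u=\sqrt{\frac{2k}\pi}\,C\,re^{-ikr}\,{}_1F_1(1+i\eta;2;2ikr),\qquad \int_0^\infty e^{-sr}u\,dr=\sqrt{\frac{2k}\pi}\,\frac{C}{s^2+k^2}\left(\frac{s+ik}{s-ik}\right)^{i\eta}.$$

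Put $s=0^+-ip$ and $\theta=\ln|(p+k)/(p-k)|$. The last factor becomes $e^{-i\eta\theta}$ for $p>k$ and $e^{-\pi\eta}e^{-i\eta\theta}$ for $p<k$. Taking the imaginary part and using $\sinh\theta=2pk/|p^2-k^2|$, we obtain

$$\varphi_0=\frac{4k^{3/2}C}{\pi}\,\frac{w(p)}{(p^2-k^2)^2}\,\frac{\sin\eta\theta}{\sinh\theta},\qquad w=\begin{cases}1,&p>k,\\-e^{-\pi\eta},&p<k.\end{cases}\tag{15}$$

Higher waves follow from the Coulomb recurrence [13]

$$kn_{l+1}f_{l+1}=(l+1)(l/r-\partial_r)f_l-f_l,\qquad n_l=\sqrt{l^2+\eta^2}.$$

We transform it with two Bessel identities and the Schrödinger equation:

$$\mathcal H_{l+1}[(l/r-\partial_r)g]=p\,\mathcal H_l[g],\qquad \mathcal H_{l+1}[rg]=(l/p-\partial_p)\mathcal H_l[g],\qquad \mathcal H_l[f_l/r]=\tfrac12(p^2-k^2)\varphi_l .$$

The result is

$$kn_{l+1}\varphi_{l+1}=(l+1)p\,\varphi_l-\tfrac12(l/p-\partial_p)\big[(p^2-k^2)\varphi_l\big].$$

Now use $\frac12(p^2-k^2)\partial_p=-k\partial_\theta$ and $\coth\theta=(p^2+k^2)/2pk$. For $\Phi_l=(p^2-k^2)^2\varphi_l$, the recurrence becomes $n_{l+1}\Phi_{l+1}=(l\coth\theta-\partial_\theta)\Phi_l$. Hence

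$$\varphi_l(p)=\frac{4k^{3/2}C}{\pi\,n_1\cdots n_l}\,\frac{w(p)\sinh^l\theta}{(p^2-k^2)^2}\left(-\frac1{\sinh\theta}\frac{d}{d\theta}\right)^{l}\frac{\sin\eta\theta}{\sinh\theta}.\tag{16}$$

Near $p=k$, this function consists of a bounded part and terms $|p-k|^{-1\pm i\eta}$. The limit $s=0^+-ip$ defines the latter as finite parts: one excludes $|p-k|<\delta$ and drops the terms $\delta^{\pm i\eta}$ as $\delta\to0$. Equivalently, one averages the integrals with cutoffs $\delta$ and $\delta e^{-\pi/\eta}$ before taking the limit. The recurrence preserves this prescription because the exponents are not integers.

We now evaluate Eq. (8) for $\varepsilon\ne\varepsilon'$, so that the two waves are singular at different momenta. By their Schrödinger equations, $1/r_A$ acts on $\psi^A$ as $p^2/2-\varepsilon$, and $1/r_D$ acts on $\psi^D$ as $p^2/2-\varepsilon'$. Therefore

$$M_{l'lm}=\Delta\,\langle\psi^D_{\varepsilon'l'm}|\psi^A_{\varepsilon lm}\rangle .\tag{17}$$

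For a vertical transition, $T^{\rm el}$ is thus $t$ times a continuum overlap. This is the product structure assumed in Refs. [4,5], with both factors now determined.

The displacement contributes $e^{i\mathbf p\cdot\mathbf R}=\sum_Li^L(2L+1)j_L(pR)P_L$ to the overlap. With $\tilde\varphi$ denoting Eq. (16) at $k'$,

$$M_{l'lm}=\Delta\sum_Li^{\,L+l'-l}(2L+1)\langle l'm|P_L|lm\rangle\,I_{l'lL},\qquad I_{l'lL}=\int_0^\infty p^2\,\tilde\varphi_{l'}\,\varphi_l\,j_L(pR)\,dp .\tag{18}$$

The sum over $L$ is finite, and the integrand decays as $p^{-7-l-l'}$. Summing over $m$ gives

$$\boxed{Q=\Delta^2\sum_{l'lL}(2l+1)(2l'+1)(2L+1)\begin{pmatrix}l&l'&L\\0&0&0\end{pmatrix}^{2}I_{l'lL}^2}\tag{19}$$

Equations (16), (18) and (19) are exact for every $R$ and all positive $\varepsilon\neq\varepsilon'$.

### B. An elementary formula for slow electrons

Equation (9) can be written as $Q={\rm Tr}[\delta(\varepsilon-h_1)\,U\,\delta(\varepsilon'-h_2)\,U]$. Its classical counterpart is the phase-space integral

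$$Q_{\rm sc}=\frac{\Delta^2}{2\pi^2}\int d^3r\;p\,\delta(\Delta-U),\qquad p^2=k^2+\frac2{r_A}.\tag{20}$$

On the surface $U=\Delta$, the field of the passing electron brings the two charge states into resonance, and the hole makes a Landau–Zener transition.

On this surface, $r_A=2/(p^2-k^2)$ and $r_D=2/(p^2-k'^2)$. The volume element is $(2\pi/R)\,r_Ar_D\,dr_A\,dr_D$, restricted to $|r_A-r_D|\le R\le r_A+r_D$. Changing variables to $p$ and $U$ yields

$$\boxed{Q_{\rm sc}=\frac{64\Delta^2}{\pi R}\int_{p_1}^{p_2}\frac{p^2\,dp}{(p^2-k^2)^3(p^2-k'^2)^3}}\tag{21}$$

with

$$p_1^2=\varepsilon+\varepsilon'+\sqrt{\Delta^2+4|\Delta|/R},\qquad p_2^2=\varepsilon+\varepsilon'+2/R+\sqrt{\Delta^2+4/R^2}.$$

The integrand is rational, so $Q_{\rm sc}$ is elementary. It scales as $Q_{\rm sc}(e/R,e'/R;R)=R^{3/2}Q_{\rm sc}(e,e';1)$.

We now prove that Eq. (21) is the exact large-$R$ limit of Eq. (19) at fixed $\varepsilon R$ and $\varepsilon'R$, after averaging over energy. Precisely, for continuous $F,G\ge0$ with compact support in $(0,\infty)$,

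$$\lim_{R\to\infty}R^{-3/2}\iint F(e)G(e')\,Q\!\left(\frac eR,\frac{e'}R;R\right)de\,de'=\iint F(e)G(e')\,Q_{\rm sc}(e,e';1)\,de\,de'.\tag{22}$$

*Step 1: the local density of states.* The coincidence limit of the Hostler–Pratt Green function [14] gives

$$\rho_\varepsilon(r)=\sum_{lm}|\psi_{\varepsilon lm}|^2=\frac{\mathcal N}{4\pi},\qquad \mathcal N=u'^2+p^2u^2,$$

where $p^2=k^2+2/r$ and, in this step, primes denote $d/dr$. Define

$$a=\frac1{r^2p^3},\qquad \mathcal J=\frac{\mathcal N}p-a\,uu' .$$

The function $a$ decreases and satisfies $a\le(8r)^{-1/2}$. From $u''=-p^2u$ we find $\mathcal J'=-a'uu'$.

For $r\ge1/8$ we have $a\le1$, and hence $|uu'|\le\mathcal N/2p\le\mathcal J$. Thus $|(\ln\mathcal J)'|\le|a'|$. Integrating inward from $\mathcal J(\infty)=2/\pi$ gives

$$\rho_\varepsilon(r)=\frac{p}{2\pi^2}\left[1+O(r^{-1/2})\right]\tag{23}$$

uniformly in $\varepsilon$. For $r<1/8$, the inequality $\mathcal N'\le0$ gives $\rho_\varepsilon\le kC^2/2\pi^2\le(k+2\pi)/2\pi^2$, while $p\ge\max(k,4)$. So $\rho_\varepsilon/p$ is bounded by an absolute constant everywhere.

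In particular, $\int Q\,d\varepsilon'\le\int\rho_\varepsilon U^2d^3r<\infty$. The series (19) therefore converges for almost every $\varepsilon'$.

*Step 2: scaling.* Put $\mathbf r=R\mathbf x$, $H_j=Rh_j$ and $\hat U=RU$. The $H_j$ are Coulomb Hamiltonians with centers a unit distance apart and effective Planck constant $\hbar_*=R^{-1/2}$. Before the limit, the left side of Eq. (22) equals

$$\hbar_*^3\,{\rm Tr}\big[B_{\hat U}^\dagger\,G(H_2)\,B_{\hat U}\big],\qquad B_W=W\sqrt{F(H_1)} .$$

Let $W$ be any real function with $|W|\le|\hat U|$. Step 1 and dominated convergence give, for the Hilbert–Schmidt norm,

$$\hbar_*^3\|B_W\|_2^2\to\int de\,F(e)\int d^3x\;W^2\,\frac{\sqrt{2e+2/|\mathbf x|}}{2\pi^2}=\int\frac{d^6z}{(2\pi)^3}\,W^2F(H_1^{\rm cl}).\tag{24}$$

Here $z$ is a phase-space point and $H_j^{\rm cl}$ is the classical Hamiltonian. The dominating function is integrable: it behaves as $|\mathbf x|^{-5/2}$ at A, as an inverse square at D, and as $|\mathbf x|^{-4}$ at infinity.

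*Step 3: bounded $W$.* We use the coherent-state method [15]. Let $W$ be $\hat U$ clipped to $[-n,n]$. Let $|z\rangle$ be a Gaussian of width $\sqrt{\hbar_*}$ centered at $z$, with position away from the nuclei.

Then $\|(H_j-H_j^{\rm cl}(z))|z\rangle\|\to0$, because the Coulomb singularity is locally square integrable and the Gaussian is exponentially small there. Bounded continuous functions of $H_j$ therefore act on $|z\rangle$ as their classical values in the limit, and so does $W$. Consequently,

$$\langle z|B_W^\dagger G(H_2)B_W|z\rangle\to W^2F(H_1^{\rm cl})\,G(H_2^{\rm cl}).$$

The left side is bounded by $\|G\|_\infty\|B_W|z\rangle\|^2$. This bound converges pointwise, and by Eq. (24) its integral converges to the integral of its limit. The generalized dominated convergence theorem then allows us to take the limit inside ${\rm Tr}\,X=\int\langle z|X|z\rangle\,d^6z/(2\pi\hbar_*)^3$.

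*Step 4: removing the clipping.* Replacing $W$ by $\hat U$ changes the scaled trace by at most

$$\hbar_*^3\,\|G\|_\infty\|B_{\hat U-W}\|_2\,\big(\|B_{\hat U}\|_2+\|B_W\|_2\big).$$

By Eq. (24), the large-$R$ limit of this bound vanishes as $n\to\infty$. The scaled trace therefore tends to $\int\hat U^2F(H_1^{\rm cl})G(H_2^{\rm cl})\,d^6z/(2\pi)^3$. This is the right side of Eq. (22), which completes the proof.

### C. Small dimers and fast electrons

For $R\to0$, the two centers merge and $U$ becomes a dipole potential. Then $Q\to2R^2g/(3\sqrt3\,\pi)$, where $g$ is the free–free Gaunt factor, and Eq. (9) reduces to the known dipole formula [8].

For fast electrons, plane waves can be used in Eq. (8). The Fourier transform of $U$ is $4\pi(1-e^{i\mathbf q\cdot\mathbf R})/q^2$, so that

$$Q\simeq\frac4{\pi^2}\int_{|k-k'|}^{k+k'}\frac{1-j_0(qR)}{q^3}\,dq\simeq\frac{2R^2}{3\pi^2}\left[\ln\frac{k}{|\Delta|R}+\frac{11}6-\gamma_E\right].\tag{25}$$

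The last form holds for $k\to\infty$, and $\gamma_E$ is Euler's constant.

## IV. THE SYSTEM STUDIED: (HeNe)⁺

We consider the transition from state B (He⁺Ne) to state X (HeNe⁺). The Morse curve of B used in Ref. [5] has $R_e=2.66$ Å $=5.03\,a_0$, $D_e=343\ {\rm cm^{-1}}$ and $\omega_e=152\ {\rm cm^{-1}}$. These give the range parameter $\beta=0.966$. The vertical gap at $R_e$ is $\Delta=0.111$.

For $t$ we use the asymptotic ion–atom exchange formula [16]. Since the two binding energies are close, we take its resonant form with the geometric mean of the atomic factors:

$$t(R)=\frac{\sqrt3}{2}A_{\rm He}A_{\rm Ne}\,R^{2/\gamma-1}e^{-\gamma R-1/\gamma}.\tag{26}$$

Here $\gamma=1.302$ is the mean of $\sqrt{2\,{\rm IP}}$ for the two atoms. The constants $A_{\rm He}=2.87$ and $A_{\rm Ne}=1.75$ are the asymptotic coefficients of their valence orbitals.

At $R_e$ this gives $t=6.9\times10^{-3}$ and $\lambda=0.062$, so the mixing is weak. At the minimum of X, by contrast, $|\lambda|\approx0.4$. First-order results for low levels of X would be only indicative, and we do not quote them.

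## V. RESULTS AND DISCUSSION

The values below are hand evaluations of the closed formulas. We have not summed Eq. (19) numerically.

### A. Threshold and high-energy behavior

For fixed $l$, the energy-normalized radial function $rf_l$ tends to $\sqrt{2r}\,J_{2l+1}(\sqrt{8r})$ at zero energy, and its envelope grows at most as $r^{1/4}$. Since $U=O(r^{-2})$, each $M_{l'lm}$ has a finite limit when either electron energy vanishes. Each partial cross section therefore behaves as $1/\varepsilon$ for exothermic capture and stays finite at an excitation threshold. This is Wigner's law for an attractive Coulomb field [17]. At high energy, Eq. (25) gives $\sigma_{\rm el}\simeq(8\pi d^2/3k^2)\ln k$, which is Bethe's law [18].

The fitted model [5] has

$$\sigma_{\rm el}\propto(\varepsilon^3\varepsilon')^{-1/2}\sum_\ell(2\ell+1)\,|\langle v'|S_{AD}J_\ell/R|v\rangle|^2,$$

where $S_{AD}$ is the Gaussian overlap and $J_\ell$ the fitted continuum overlap. Its $J_0$ is nonzero at both thresholds, and the sum grows linearly in $\varepsilon$ at high energy. For a bound–bound line the two models compare as follows.

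| Limit | Fitted model [5] | Present model |
|---|---|---|
| $\varepsilon\to0$, exothermic | $\varepsilon^{-3/2}$ | $\varepsilon^{-1}$ |
| $\varepsilon'\to0$, endothermic | $\varepsilon'^{-1/2}$ | finite |
| $\varepsilon\to\infty$ | $\varepsilon^{-1}$ | $\varepsilon^{-1}\ln\varepsilon$ |

In the first two limits, the fitted $s$-wave term eventually exceeds the unitarity bound $\pi/k^2$. Refitting its constants cannot change any of the three laws.

### B. Total cross section

We evaluate Eq. (21) at $R_e$ in the variable $p^2$, replacing the remaining factor $p$ by its weighted root mean square. This changes the integral by less than 0.5% and gives $Q_{\rm sc}\approx2.04\sqrt{2\varepsilon+0.496}$. The last column below uses Eq. (27) for the vibrational average.

| $\varepsilon$ (eV) | $Q_{\rm sc}$ | $\sigma_{\rm el}(R_e)$ (Mb) | $\sigma^{\rm el}_{v=0,N=0}$ (Mb) |
|---|---|---|---|
| 1 | 1.54 | 280 | 250 |
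| 5 | 1.89 | 69 | 61 |
| 10 | 2.26 | 41 | 37 |

The weight in Eq. (20) is centered at $r_A\approx4$ and $r_D\approx7$. The projectile is thus typically outside both atoms when the hole moves, which supports the point-charge model.

Since $\hbar_*\approx0.45$ is only moderately small, the tabulated values are estimates. At 10 eV, the independent plane-wave integral in Eq. (25) gives $Q\approx2.9$, about 30% above $Q_{\rm sc}$. The point-dipole formula gives $3.1g$, with $g$ slightly above one, which is more than twice $Q_{\rm sc}$ at 1 eV.

### C. Energy versus electron transfer

At 25.6 eV, the photoionization cross sections of He and Ne are about 7 and 8 Mb [19]. Assigning one third of the latter to the $2p_z$ orbital, Eq. (4) gives $\sigma_{\rm en}\approx1.4$ Mb at $\varepsilon=1$ eV. Electron transfer is about 200 times larger, and Eq. (12) limits the interference term to about 7%.

Jahr *et al.* [5] report that their electron transfer term exceeds energy transfer by three orders of magnitude and exceeds the R-matrix result about threefold. This places the R-matrix result a few hundred times above energy transfer. Our ratio agrees with that at the order-of-magnitude level, with no scattering data used in the electron transfer term.

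### D. Temperature dependence

Equations (21) and (26) give $d\ln\sigma_{\rm el}/dR\approx-2.1$ at $R_e$, close to $-2\beta=-1.93$. We therefore approximate $\sigma_{\rm el}(R)$ by $\sigma_{\rm el}(R_e)\,y^2$, where $y=e^{-\beta(R-R_e)}$.

Let $\mu$ be the reduced mass. Linearizing the centrifugal term in $y$ gives the potential $D_ey^2-2D_e(1-\zeta)y+{\rm const}$, with

$$\zeta=\frac{N(N+1)}{2\mu R_e^3\beta D_e}.$$

The levels of a Morse potential $c_2y^2-2c_1y$ are $-[c_1/\sqrt{c_2}-\beta(v+\frac12)/\sqrt{2\mu}]^2$. By the Hellmann–Feynman theorem, their derivative with respect to $c_2$ is $\langle y^2\rangle$. Equation (13) becomes

$$\sigma^{\rm el}_{vN}\simeq\sigma_{\rm el}(R_e)\,(1-\zeta)\left[1-\zeta-\frac{\omega_e}{2D_e}\left(v+\tfrac12\right)\right].\tag{27}$$

Zero-point motion lowers the cross section by 11%. With $N=0$ and $v\le3$, the levels retained in Ref. [5], the thermal average falls by a factor of 1.3 between 15 and 298 K. That reference reports a factor of up to 1.4.

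Rotation stretches the bond and weakens the exchange coupling. To first order in $\zeta$, with mean rotational energy $k_BT$, it lowers the $v=0$ cross section by the fraction $T/(1100\ {\rm K})$.

| $T$ | Reduction by vibrational excitation | Reduction by rotation |
|---|---|---|
| 15 K | 0.0003% | 1.3% |
| 77 K | 4% | 7% |

Rotation, which Ref. [5] expected to add fine structure to the spectrum, thus gives the leading temperature dependence of the total cross section at low temperature.

## VI. CONCLUSION

We have obtained an analytical ICEC cross section that includes vibration, dissociation, rotation, recoil and interference, and contains no fitted parameters. Its continuum factor is given exactly by Eq. (19) and, in a proven semiclassical limit, by the elementary Eq. (21). It has the correct threshold and high-energy laws, and Eq. (12) bounds the error of adding the two mechanisms incoherently.

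The exact statements refer to the two-state point-charge model at first order in the mixing. That model omits short-range scattering by the atomic cores, resonances, and the effect of the projectile on $t$. The limit (22) holds for energy averages and supplies no error bound at finite $R$. A point-by-point comparison with R-matrix data remains to be done, so we do not claim higher numerical accuracy within the range where the earlier model was fitted.

Because $Q$ is universal, it needs to be tabulated only once. The same table would apply to other ion–atom pairs with weak charge-transfer mixing, for which surveys have so far included only energy transfer [7].

## REFERENCES

1. K. Gokhberg and L. S. Cederbaum, J. Phys. B **42**, 231001 (2009); Phys. Rev. A **82**, 052707 (2010).
2. N. Sisourat, T. Miteva, J. D. Gorfinkiel, K. Gokhberg, and L. S. Cederbaum, Phys. Rev. A **98**, 020701 (2018).
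3. V. Graves, J. Šenk, P. Kolorenč, N. Sisourat, and J. D. Gorfinkiel, J. Chem. Phys. **160**, 204306 (2024).
4. J. Šenk, V. Graves, J. D. Gorfinkiel, P. Kolorenč, and N. Sisourat, J. Chem. Phys. **161**, 174113 (2024).
5. E. M. Jahr, J. Šenk, J. P. Drennhaus, P. Kolorenč, N. Sisourat, and E. Fasshauer, arXiv:2505.05166 (2025).
6. E. M. Jahr and E. Fasshauer, arXiv:2603.06395 (2026).
7. F. L. Hofmann, E. M. Jahr, and E. Fasshauer, arXiv:2607.26116 (2026).
8. H. van Regemorter, Astrophys. J. **136**, 906 (1962); M. J. Seaton, in *Atomic and Molecular Processes*, edited by D. R. Bates (Academic, 1962).
9. K. S. Kislov, A. A. Narits, and V. S. Lebedev, Opt. Spektrosk. **128**, 1596 (2020); V. S. Lebedev, K. S. Kislov, and A. A. Narits, Kvantovaya Elektron. **52**, 1129 (2022).
10. R. S. Mulliken, J. Am. Chem. Soc. **74**, 811 (1952); N. S. Hush, Prog. Inorg. Chem. **8**, 391 (1967).
11. W. Domcke and L. S. Cederbaum, J. Electron Spectrosc. Relat. Phenom. **13**, 161 (1978).
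12. V. Fock, Z. Phys. **98**, 145 (1935); M. Bander and C. Itzykson, Rev. Mod. Phys. **38**, 346 (1966).
13. *NIST Digital Library of Mathematical Functions*, §§13.10, 33.2 and 33.4.
14. L. Hostler and R. H. Pratt, Phys. Rev. Lett. **10**, 469 (1963).
15. E. H. Lieb, Rev. Mod. Phys. **53**, 603 (1981).
16. B. M. Smirnov, Phys.-Usp. **44**, 221 (2001); A. A. Radzig and B. M. Smirnov, *Reference Data on Atoms, Molecules, and Ions* (Springer, 1985).
17. E. P. Wigner, Phys. Rev. **73**, 1002 (1948).
18. M. Inokuti, Rev. Mod. Phys. **43**, 297 (1971).
19. J. A. R. Samson and W. C. Stolte, J. Electron Spectrosc. Relat. Phenom. **123**, 265 (2002).
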